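\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Leb}{\lambda}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{An elementary proof of Khinchin's theorem for translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $M$ be a translation surface with flat distance $d$. For $\theta\in S^1=\mathbb{R}/\mathbb{Z}$, write $F_\theta$ for the unit speed flow on $M$ at angle $2\pi\theta$. This note gives a short proof, from first principles, of the following result.

\begin{thm}[Chaika \cite{Ch}]\label{main}
Let $M$ be any translation surface and let $f:\mathbb{R}^+\to\mathbb{R}^+$ be nonincreasing with $\int_1^\infty f(t)\,dt=\infty$. Then for almost every $(x,\theta)\in M\times S^1$ there are arbitrarily large $t$ with $d(F_\theta^t(x),x)<f(t)$.
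\end{thm}

Our starting point was a theorem on periodic cylinders. We state it only for comparison, since we will prove what we need of it.

\begin{thm}[Vorobets {\cite[Theorem 1.4]{Vo}}]\label{vor}
Let $0<\delta<1$. On a translation surface of area one whose cone angles add up to $2\pi m$, there are disjoint periodic cylinders of length at most $(8m/\delta)^{2^{3m-1}}$ and total area at least $1-\delta$.
\end{thm}

\begin{rem}
The proof of Theorem \ref{main} in \cite{Ch} begins with a Dirichlet theorem for cylinders that Vorobets derived from Theorem \ref{vor}. It then shows that directions of large cylinders are separated, counts them in intervals, and combines their quadratic growth with a divergence Borel--Cantelli theorem \cite{BC}. Finally it passes from a positive measure set of points to almost every point by the theorem of Kerckhoff, Masur and Smillie \cite{KMS}. Marchese, Trevi\~no and Weil \cite{MTW} recast the approximation by cylinders in terms of ubiquity and isotropic quadratic growth, and \cite[Theorem 1.4]{CFKU} follows the same methods.

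We use none of these results. Our argument makes two changes. First, a one-paragraph inequality on the circle (Proposition \ref{gaps}) leads directly from a Dirichlet theorem to full measure. It replaces separation, counting, Borel--Cantelli and ergodicity. Second, we prove the Dirichlet theorem (Proposition \ref{dirichlet}) by shrinking one saddle connection in each half-plane at the singularities. This avoids the systems of disjoint saddle connections, and the analysis of their complements, on which Theorem \ref{vor} rests.
\end{rem}

After rescaling $M$ and $f$, we may assume that $M$ has area one. Let $\Sigma$ be its set of singularities, where we mark a point if $M$ is a torus, and let $2\pi m$ be the sum of the cone angles at $\Sigma$. We write $\mu$ for area, $\Leb$ for Lebesgue measure on $S^1$, and $|\theta-\theta'|$ for distance in $S^1$.

A \emph{segment} is a straight path whose interior avoids $\Sigma$. It has a holonomy vector $v\in\mathbb{R}^2=\mathbb{C}$, and we write $v=|v|e^{2\pi i\theta_v}$. A \emph{saddle connection} is a segment with both ends in $\Sigma$. Only finitely many segments of bounded length join a given point to $\Sigma$. A \emph{half-plane} at a point is a closed sector of angle $\pi$ of directions leaving that point. For $g\in\SL$, the surface $gM$ is obtained by composing the charts of $M$ with $g$. It has the same points, area, segments and half-planes as $M$, and a segment with vector $v$ on $M$ has vector $gv$ on $gM$. Recall that $\|g^{-1}\|=\|g\|$.

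We call $v\neq0$ a \emph{wide period} of $x$ if $x$ lies on a closed geodesic with vector $v$, possibly traversed several times, whose distance from $\Sigma$ exceeds $1/|v|$. The parallels of a closed geodesic stay closed, with the same vector, until they meet $\Sigma$. So it is equivalent to ask that the geodesic be the middle circle of a closed flat cylinder of area $2$ immersed in $M\setminus\Sigma$. The following facts are immediate from these two descriptions.
\begin{enumerate}
\item[(a)] $v$ is a wide period of $x$ on $M$ if and only if $gv$ is one on $gM$.
\item[(b)] If $v$ is a wide period of $x$, then $|v|>1/\diam M$, and $kv$ is a wide period of $x$ for every integer $k\neq0$.
\item[(c)] The set of points having a given $v$ as a wide period is open.
\end{enumerate}
Put $q_v=\lceil|v|\rceil$. This integer plays the part of the denominator of $\theta_v$ in our Dirichlet theorem.

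\begin{prop}\label{dirichlet}
For all $0<\delta<1$ and $R\geq1$ there is an $L$ with the following property. For every $\theta\in S^1$ and every integer $n\geq L$, each $x\in M$ outside a set of area at most $\delta$ has a wide period $v$ with
$$|v|\geq R,\qquad q_v\leq n,\qquad |\theta-\theta_v|<\frac{L^2}{q_v\,n}.$$
\end{prop}

Three lemmas prepare the proof. In each of them $N$ denotes an arbitrary surface $gM$ with $g\in\SL$.

\begin{lem}\label{half}
Let $H$ be a half-plane at a point $p\in N$. Some segment of length less than $2$ leaves $p$ in $H$ and ends either at $p$ or in $\Sigma$.
\end{lem}

\begin{proof}
Rotate so that $H$ faces upward, and suppose that no segment of length less than $2$ in $H$ ends in $\Sigma$. Following segments from $p$ then defines a continuous map
$$\phi:D=\{z:|z|<2,\ \im z\geq0\}\to N,\qquad\phi(0)=p,$$
which away from $0$ avoids $\Sigma$ and is a translation in charts. The open upper half of the unit disc has area $\pi/2>1$, so it contains distinct points $z$ and $z+v$ with the same image. Exchanging them if necessary, we have $v\in D$. By convexity, $sz$ and $sz+v$ lie in the interior of $D$ for $0<s\leq1$. The straight paths $\phi(sz)$ and $\phi(sz+v)$ have the same velocity and agree at $s=1$, so they agree for all such $s$. Letting $s\to0$ gives $\phi(v)=p$.
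\end{proof}

The horizontal directions at the points of $\Sigma$ bound $2m$ half-planes, which we call the \emph{horizontal half-planes}.

\begin{lem}\label{area}
Suppose that $N$ has no horizontal saddle connection and that a saddle connection of length less than $\epsilon$ leaves $\Sigma$ in each horizontal half-plane. Then $\mu\{x:d(x,\Sigma)\leq2\}\leq16m\epsilon$.
\end{lem}

\begin{proof}
Let $0<d(x,\Sigma)\leq2$. Among the segments from $x$ to $\Sigma$ whose vector $(a,b)$ lies in $[-2,2]^2$, choose one with $|b|$ minimal, and let $p$ be its endpoint. We claim that $(a,b)$ belongs to
$$A=\{(a,b)\in[-2,2]^2:\ |b|\leq\epsilon\ \text{ or }\ |a|\geq2-\epsilon\}.$$
By minimality, following segments from $x$ immerses the rectangle $(-2,2)\times(-|b|,|b|)$ in $N\setminus\Sigma$. If $(a,b)\notin A$, this rectangle contains an open half-disc with center $(a,b)$, radius $\epsilon$ and horizontal diameter. Its radii map to segments of length $\epsilon$ leaving $p$ in all the interior directions of one horizontal half-plane. That half-plane therefore contains no saddle connection shorter than $\epsilon$, a contradiction.

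Since $A=-A$, the point $x$ is the endpoint of a segment from $\Sigma$ with vector in $A$. At most $m$ segments leave $\Sigma$ with a given vector, and their endpoints depend on the vector by local translations. As $A$ has area at most $16\epsilon$, these endpoints fill an area of at most $16m\epsilon$.
\end{proof}

\begin{lem}\label{shrink}
For every $0<\epsilon<1$ there is an $h\in\SL$ with $\|h\|\leq\epsilon^{-4^m}$ such that, on $hN$, we have $\mu\{x:d(x,\Sigma)\leq2\}\leq32m\epsilon$.
\end{lem}

\begin{proof}
Choose a line parallel to none of the countably many saddle connections of $N$. Its directions bound $r=2m$ half-planes $H_1,\dots,H_r$ at $\Sigma$. Put $\epsilon_j=\epsilon^{2^{r-j}}$ and $N_0=N$. For $j=1,\dots,r$, Lemma \ref{half} provides a saddle connection $\gamma_j$ leaving in $H_j$ whose length on $N_{j-1}$ is less than $2$. Let $h_j$ multiply the direction of $\gamma_j$ on $N_{j-1}$ by $\epsilon_j$ and the perpendicular direction by $1/\epsilon_j$, and set $N_j=h_jN_{j-1}$.

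Then $h=h_r\cdots h_1$ has norm at most $(\epsilon_1\cdots\epsilon_r)^{-1}\leq\epsilon^{-4^m}$. On $hN$, each $\gamma_j$ is shorter than
$$\frac{2\epsilon_j}{\epsilon_{j+1}\cdots\epsilon_r}=2\epsilon.$$
Rotate $hN$ so that the $H_j$ are horizontal, and apply Lemma \ref{area}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dirichlet}]
Put $\epsilon=\delta/(32m)$, $k=\lceil R\diam M\rceil$ and $L=2k\epsilon^{-4^m}$. Given $\theta$ and $n\geq L$, let $g$ multiply the direction $\theta$ by $L/n$ and the perpendicular direction by $n/L$. Let $h$ be given by Lemma \ref{shrink} for $N=gM$. Outside a set of area at most $\delta$, every $x$ is at distance greater than $2$ from $\Sigma$ on $hgM$.

By Lemma \ref{half}, such an $x$ lies on a closed geodesic of length less than $2$ on $hgM$. Traversing it several times, we may take its length to be in $[1,2)$. It stays within distance $1$ of $x$, so its distance from $\Sigma$ exceeds $1$, and its vector is a wide period. By (a), $x$ has a wide period $u$ on $M$ with $|hgu|<2$.

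Let $v=\pm ku$, with the sign chosen so that $|\theta-\theta_v|\leq\frac14$. By (b), $v$ is a wide period of $x$ and $|v|\geq R$. Moreover $|gv|<2k\|h\|\leq L$. Since $\|g^{-1}\|=n/L$, this gives $|v|<n$ and hence $q_v\leq n$. For the component of $v$ perpendicular to $\theta$ it gives
$$\frac{L^2}{n}>|v|\,|\sin2\pi(\theta-\theta_v)|\geq4|v|\,|\theta-\theta_v|\geq q_v\,|\theta-\theta_v|.\qedhere$$
\end{proof}

The next proposition takes the place of a Borel--Cantelli lemma. The point is to sum over the connected components of a union of arcs, which are disjoint however much the arcs themselves overlap.

\begin{prop}\label{gaps}
Let $\psi:\mathbb{N}\to(0,\frac12)$ be nonincreasing and tend to $0$. Let $C>0$, let $\mathcal{P}$ be any subset of $S^1\times\mathbb{N}$, and consider the unions of open arcs
$$U=\bigcup_{(\alpha,q)\in\mathcal{P}}B\Big(\alpha,\frac{\psi(q)}{q}\Big),\qquad
D_n=\bigcup_{(\alpha,q)\in\mathcal{P},\ q\leq n}B\Big(\alpha,\frac{C}{qn}\Big).$$
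Then
$$\sum_{n=1}^\infty n\big(\psi(n)-\psi(n+1)\big)\,\Leb(D_n\setminus U)\leq C.$$
\end{prop}

\begin{proof}
We may assume $U\neq S^1$, so that each component $I$ of $U$ is an open arc. Let $q(I)$ be the least $q$ for which there is a pair $(\alpha,q)\in\mathcal{P}$ with $\alpha\in I$. Then $\Leb(I)\geq2\psi(q(I))/q(I)$. Every point of $D_n\setminus U$ lies outside of, but within distance $C/(q(I)n)$ of, some component $I$ with $q(I)\leq n$. Each component has two ends, so
$$n\,\Leb(D_n\setminus U)\leq\sum_{I:\,q(I)\leq n}\frac{2C}{q(I)}.$$
Multiply by $\psi(n)-\psi(n+1)$ and sum over $n$. For each $I$ the sum on the right telescopes, and the total is
$$\sum_I\frac{2C\,\psi(q(I))}{q(I)}\leq C\sum_I\Leb(I)\leq C.\qedhere$$
\end{proof}

It remains to note that a direction close to a wide period produces a close return.

\begin{lem}\label{return}
If $v$ is a wide period of $x$ and $2\pi|v|\,|\theta-\theta_v|\leq1/|v|$, then
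$$d(F_\theta^{|v|}(x),x)\leq2\pi|v|\,|\theta-\theta_v|.$$
\end{lem}

\begin{proof}
Unroll the cylinder about $x$ to the strip of points within $1/|v|$ of the line $\mathbb{R}v$, with $0$ and $v$ both lying over $x$. The point $w=|v|e^{2\pi i\theta}$ satisfies $|w-v|\leq2\pi|v|\,|\theta-\theta_v|\leq1/|v|$. So the strip contains $[0,w]$, which projects to the trajectory from $x$ to $F_\theta^{|v|}(x)$, and $[w,v]$, which projects to a path back to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi(n)=\frac1{2\pi}\min\{f(n),1/n\}$. Then $\sum\psi(n)=\infty$. Otherwise monotonicity would force $n\psi(n)\to0$, so that $2\pi\psi(n)=f(n)$ for large $n$, and $\sum f(n)$ would converge. The nonnegative weights $w_n=n(\psi(n)-\psi(n+1))$ therefore satisfy
$$\sum_{n=1}^\infty w_n=\sum_{j=1}^\infty\sum_{n=j}^\infty\big(\psi(n)-\psi(n+1)\big)=\sum_{j=1}^\infty\psi(j)=\infty.$$

Fix $R\geq1$ and $0<\delta<1$, and take $L$ from Proposition \ref{dirichlet}. For $x\in M$, let $U(x)$ and $D_n(x)$ be the sets of Proposition \ref{gaps} for $C=L^2$ and
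$$\mathcal{P}=\{(\theta_v,q_v):\ v\text{ is a wide period of }x\text{ with }|v|\geq R\}.$$
Let $\mathcal{U}$ and $\mathcal{D}_n$ be the subsets of $M\times S^1$ with these fibers. They are open by (c). Write $\nu=\mu\times\Leb$. Integrating Proposition \ref{gaps} over $x$ gives
$$\sum_{n=1}^\infty w_n\,\nu(\mathcal{D}_n\setminus\mathcal{U})\leq L^2,$$
so $\liminf_n\nu(\mathcal{D}_n\setminus\mathcal{U})=0$. On the other hand, Proposition \ref{dirichlet} and Fubini's theorem give $\nu(\mathcal{D}_n)\geq1-\delta$ for all $n\geq L$. Hence $\nu(\mathcal{U})\geq1-\delta$. Since $\mathcal{U}$ does not depend on $\delta$, it has full measure.

If $(x,\theta)\in\mathcal{U}$, then $x$ has a wide period $v$ of length $t\geq R$ with
$$2\pi t\,|\theta-\theta_v|<2\pi\psi(q_v)\leq\min\{f(t),1/t\}.$$
Lemma \ref{return} gives $d(F_\theta^t(x),x)<f(t)$. Intersecting the sets $\mathcal{U}$ for $R=1,2,\dots$ completes the proof.
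\end{proof}

\section{Acknowledgments}
Obtaining recurrence from nearby cylinder directions, as in Lemma \ref{return}, is Chaika's strategy \cite{Ch}. Shrinking saddle connections one after another, with the factors used in Lemma \ref{shrink}, comes from the proof of Theorem \ref{vor} in \cite{Vo}, which builds on Smillie's argument \cite{Sm}. The use of a diagonal matrix to turn a length bound into a Dirichlet theorem also comes from \cite{Vo}. Lemma \ref{half} is a form of the overlap argument in \cite{MS} and \cite[Proposition 3.1]{Vo}. The study of a closed set through the lengths of its complementary intervals is classical; see \cite{BT}. We know of no earlier source for Lemma \ref{area} or Proposition \ref{gaps}.

\end{document}
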